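\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W_2}
\newcommand{\PP}{\mathcal P_2(\mathbb R^d)}
\newcommand{\bA}{\mathbf A}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\CP}{C_{\mathrm P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}}

\title[Rigidity and sharp decay rates for merely monotone flows]{Rigidity and sharp decay rates for merely monotone flows in the space of probability measures}
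\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wasserstein flows, monotone operators, McKean--Vlasov equations, decay rates, Poincar\'e inequality}
\subjclass[2020]{Primary 47H05; Secondary 35B40, 35Q84, 49Q22, 60E15}

\begin{document}

\begin{abstract}
We determine the long-time behavior of the flow driven by an arbitrary monotone demicontinuous operator on the Wasserstein space, with or without linear diffusion, assuming only that a stationary solution exists. We use no cocoercivity, strict monotonicity or Tikhonov regularization. Without diffusion, every population is asymptotic to a rigid body spinning uniformly about an orbiting barycenter, and all populations converge as soon as those consisting of two agents do. With diffusion $\sigma>0$, the stationary measure $\nu$ is unique up to translations, its Poincar\'e constant $\CP(\nu)$ is finite, and the shape of every solution converges to that of $\nu$. For convergent solutions with sub-Gaussian data, the distance to $\nu$ is controlled by the error in the barycenter, up to a term that decays at every exponential rate below $\sigma/\CP(\nu)$. In particular, translation-invariant flows converge at all these rates, and the threshold is optimal. The main tool is a Poincar\'e inequality, with asymptotically exact constant, for compositions of nonexpansive maps perturbed by Gaussian noise.
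\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, motivation, and contributions}

This section describes the problem and the results informally. Precise statements are in Section~\ref{s:main}, and they are proved in Section~\ref{s:proofs} with the tools of Section~\ref{s:tools}.

\subsection{On monotone mean-field dynamics}

\subsubsection*{The equation}
Consider a large population with distribution $\mu$, in which an agent located at $x\in\R^d$ moves with velocity $-A_\mu(x)$ and may be subject to its own Brownian noise. The distribution evolves according to
\begin{equation}\label{flow}
\partial_t\mu_t=\mathrm{div}\bigl(A_{\mu_t}\mu_t\bigr)+\sigma\Delta\mu_t,\qquad \sigma\ge0 .
\end{equation}
The operator $A$ is \emph{monotone} if, for all $\mu,\rho\in\PP$ and every optimal coupling $\gamma$ between them,
\begin{equation}\label{mono}
\int\langle A_\mu(x)-A_\rho(y),x-y\rangle\,d\gamma(x,y)\ge0 .
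\end{equation}
Such operators come from displacement convex energies and from convex--concave games. Condition \eqref{mono} prevents two solutions from separating in the Wasserstein distance $\W$, but it gives no contraction.

\subsubsection*{Flows without diffusion}
Our starting point is the work of Bo\c t, Dom\'inguez Corella and L\^e \cite{BDL} on the case $\sigma=0$. For cocoercive operators they prove convergence to a zero, with residual $o(t^{-1/2})$. For merely monotone operators they add a vanishing Tikhonov term. This gives residual $O(1/t)$, and it collapses the population to a Dirac mass. They also show that the unmodified flow need not converge, by an example in which the barycenter rotates forever. Strongly monotone flows, with or without diffusion, converge exponentially \cite{CHMR}. These results leave two questions. What can a merely monotone flow do in the long run? When it converges, what determines the rate?

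\subsubsection*{Flows with diffusion}
For $\sigma>0$ the rate has been studied extensively for the granular media operator $A_\mu=\nabla V+\nabla W*\mu$. The classical results \cite{CMV,CGM,BGG} allow the convexity of the potentials to degenerate on a bounded set, but they require uniform convexity of $V$ or $W$ outside it. Bolley, Gentil and Guillin \cite{BGG} use the dissipation of $\W$ by the Laplacian to compensate for the degeneracy. For \emph{linear} equations, a nonreversible diffusion relaxes in $L^2$ at least as fast as the reversible one with the same equilibrium $\nu$, whose spectral gap is $\sigma/\CP(\nu)$ \cite{HHS}. Wang and Chizat \cite{WC} obtain this rate near equilibrium for smooth nonlinear equations that are monotone in the sense of Lasry and Lions. That condition is different from \eqref{mono}, and they assume that $\CP(\nu)$ is finite.

\subsection{Rigid motions and decay rates}

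\subsubsection*{The only obstruction to convergence is a Euclidean motion}
A monotone flow in a Hilbert space can oscillate with infinitely many frequencies, and it can converge weakly without converging strongly. We show that neither happens for \eqref{flow} when $A$ is demicontinuous and a stationary solution exists. If $\sigma=0$, the agent starting from $x$ is asymptotically located at
\[
z+e^{tJ}a+e^{tK}P(x),
\]
where $P$ is $1$-Lipschitz and the skew-symmetric $d\times d$ matrices $J,K$ depend only on $A$ (Theorem~\ref{thm:rigid}). If $\sigma>0$, the population also forgets its shape. It approaches the translate of a stationary measure $\nu$ by $e^{tJ}a$ (Theorem~\ref{thm:shape}). Thus, in the presence of noise, a rotating barycenter is the only way in which convergence can fail.

\subsubsection*{The barycenter determines the rate}
Our main quantitative result is Theorem~\ref{thm:rate}. Let $\sigma>0$, let the initial datum be sub-Gaussian, and suppose that the barycenter $m_{\mu_t}$ tends to $m_\nu$. Then, for every $0<\lambda<\lambda_\nu:=\sigma/\CP(\nu)$,
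\[
\W(\mu_t,\nu)\le Ce^{-\lambda t}+\lambda_\nu\int_0^te^{-\lambda(t-s)}|m_{\mu_s}-m_\nu|\,ds .
\]
The positivity of $\lambda_\nu$ is part of the conclusion. The operator need not be a gradient, Lipschitz, strictly monotone, or strongly confining at infinity. For translation-invariant operators the integral vanishes, and Example~\ref{ex:sharp} shows that $\lambda_\nu$ cannot be increased.

\subsubsection*{On the proofs}
We evolve a whole curve of initial data and follow its energy, as in the Eulerian approach of Otto and Westdickenberg \cite{OW}. The operator does not increase this energy. The noise dissipates the part that is not due to translations, at a rate given by the Poincar\'e constant of the current measure.

The difficulty is to bound that constant. Time-uniform inequalities such as those of \cite{MRW} use a drift that contracts at large distances, and monotonicity by itself only gives a bound that grows linearly in time. We prove that bounded variance keeps the Poincar\'e constant bounded, and that convergence to $\nu$ forces it to approach $\CP(\nu)$. The argument is a nonreversible, time-dependent counterpart of the passage from concentration to isoperimetry due to E.~Milman \cite{Mi}, and it is close in spirit to the semigroup proofs of Ledoux \cite{Le}.

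\section{Overview of the main results}\label{s:main}

\subsection{Operators and their flows}
We work with the class of operators considered in \cite{BDL,CSS}.

\begin{definition}
An \emph{operator} on $\PP$ is a family $A=(A_\mu)_{\mu\in\PP}$ with $A_\mu\in L^2(\mu)^d$. It is \emph{monotone} if \eqref{mono} holds. It is \emph{demicontinuous} if $\W(\mu_n,\mu)\to0$ implies that $\|A_{\mu_n}\|_{L^2(\mu_n)^d}$ is bounded and that $(\id,A_{\mu_n})_\#\mu_n\to(\id,A_\mu)_\#\mu$ narrowly. A \emph{zero} of $A$ is a measure $\mu$ with $A_\mu=0$. A \emph{solution} of \eqref{flow} is a continuous curve $[0,+\infty)\to\PP$ satisfying the equation in the sense of distributions.
\end{definition}

Throughout the paper, $A$ is monotone and demicontinuous.

\begin{lemma}\label{lem:wp}
For every $\sigma\ge0$ and $\mu_0\in\PP$, equation \eqref{flow} has a unique solution $\mu_t=S_t\mu_0$ starting from $\mu_0$. The maps $S_t$ form a semigroup and are nonexpansive in $\W$.
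\end{lemma}

\subsection{Long-time behavior without diffusion}
When $\sigma=0$, the agent starting from $x$ has a well-defined position $F_t(x)$ at time $t$. The map $F_t$ is $1$-Lipschitz, it depends on $\mu_0$, and $\mu_t=(F_t)_\#\mu_0$; see \cite{CSS} or Section~\ref{ss:rigid}.

\begin{theorem}\label{thm:rigid}
Let $\sigma=0$ and suppose that $A$ has a zero. There exist $z\in\R^d$ and skew-symmetric matrices $J,K\in\R^{d\times d}$ with the following property. For every $\mu_0\in\PP$ there are $a\in\R^d$ and a $1$-Lipschitz map $P:\R^d\to\R^d$ with $\int P\,d\mu_0=0$ such that
\[
\int\bigl|F_t(x)-z-e^{tJ}a-e^{tK}P(x)\bigr|^2\,d\mu_0(x)\longrightarrow0\qquad\text{as }t\to+\infty .
\]
\end{theorem}

Convergence can therefore be tested on a finite-dimensional system.

\begin{corollary}\label{cor:two}
In the setting of Theorem~\ref{thm:rigid}, the following statements are equivalent.
\begin{itemize}
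\item Every solution converges in $\W$ to a zero of $A$.
\item For all $x,y\in\R^d$, the solution starting from $\frac12(\delta_x+\delta_y)$ converges.
\end{itemize}
Both statements hold if $d=1$.
\end{corollary}

\begin{remark}
Contraction semigroups act isometrically on their limit sets, as shown by Dafermos and Slemrod \cite{DS}. The relative compactness of the orbits was observed in the proof of \cite[Theorem~2.11]{BDL}. The new point is that two $d\times d$ matrices describe the limiting dynamics. The same motions appear in Kloeckner's description of the isometries of $\PP$ for $d\ge2$ \cite{Kl}, but here the flow is isometric only on a subset.
\end{remark}

\subsection{Long-time behavior with diffusion}
In this subsection, $\sigma>0$ and $\nu\in\PP$ is a stationary solution of \eqref{flow}. We write $m_\mu$ for the barycenter of $\mu$ and $\Var(\mu):=\int|x-m_\mu|^2d\mu$. The Poincar\'e constant $\CP(\mu)$ is the least $C\in[0,+\infty]$ such that $\Var_\mu f\le C\int|\nabla f|^2d\mu$ for all bounded $C^1$ functions $f$ with bounded gradient. A constant is \emph{universal} if it depends on nothing, not even on $d$.

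\begin{theorem}\label{thm:shape}
The following statements hold.
\begin{itemize}
\item $\CP(\nu)\le C\Var(\nu)$, where $C$ is universal.
\item There is a skew-symmetric matrix $J$ such that every solution satisfies, for some $a\in\R^d$,
\[
\W\bigl(\mu_t,\nu*\delta_{e^{tJ}a}\bigr)\longrightarrow0\qquad\text{as }t\to+\infty .
\]
\end{itemize}
\end{theorem}

In particular, all stationary solutions are translates of $\nu$. A solution converges if and only if its barycenter does, and this is always the case when $d=1$.

We turn to the rates. Set
\[
\lambda_\nu:=\frac{\sigma}{\CP(\nu)},\qquad \|X\|_\psi:=\inf\bigl\{R>0:\ \E\, e^{|X|^2/R^2}\le2\bigr\}.
\]
The law of $X$ is \emph{sub-Gaussian} if $\|X\|_\psi<+\infty$.

\begin{theorem}\label{thm:rate}
Let $\mu_0$ be sub-Gaussian and suppose that $m_{\mu_t}\to m_\nu$. Then, for every $\lambda\in(0,\lambda_\nu)$, there is $C>0$ such that
\begin{equation}\label{eq:rate}
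\W(\mu_t,\nu)\le Ce^{-\lambda t}+\lambda_\nu\int_0^te^{-\lambda(t-s)}|m_{\mu_s}-m_\nu|\,ds\qquad\text{for every }t\ge0 .
\end{equation}
Moreover, $\CP(\mu_t)\to\CP(\nu)$ as $t\to+\infty$.
\end{theorem}

Since $\W(\mu_t,\nu)\ge|m_{\mu_t}-m_\nu|$, the population converges at a polynomial rate, or at an exponential rate below $\lambda_\nu$, exactly when its barycenter does. We now give two situations in which the barycenter is under control.

\begin{corollary}\label{cor:inv}
Suppose that $A$ is translation invariant, i.e., $A_{\mu*\delta_a}(x+a)=A_\mu(x)$. Then all translates of $\nu$ are stationary. Let $X_0$ have a sub-Gaussian law $\mu_0$, and choose the translate with $m_\nu=m_{\mu_0}$. The following statements hold.
\begin{itemize}
\item $\W(\mu_t,\nu)=O(e^{-\lambda t})$ for every $\lambda<\lambda_\nu$.
\item If $R\ge\max\{\|X_0-m_\nu\|_\psi,\Var(\nu)^{1/2}\}$, then $\W(\mu_t,\nu)\le CR\,e^{-\sigma t/(CR^2)}$ for all $t\ge0$, where $C$ is universal.
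\end{itemize}
\end{corollary}

In the second situation, $A$ is strongly monotone along translations near $\nu$.

\begin{theorem}\label{thm:stiff}
Suppose that there are $\alpha>0$, $L\ge0$ and an open ball $\mathcal U\subseteq\PP$ centered at $\nu$ such that
\begin{equation}\label{stiff}
\int\langle A_\mu(x)-A_\rho(y),x-y\rangle\,d\gamma\ge\alpha|m_\mu-m_\rho|^2-L\int|x-y-m_\mu+m_\rho|^2\,d\gamma
\end{equation}
for all $\mu,\rho\in\mathcal U$ and all couplings $\gamma$ between them. Then every solution converges to $\nu$. If $\mu_0$ is sub-Gaussian, then
\[
\W(\mu_t,\nu)=O(e^{-\lambda t})\qquad\text{for every }\lambda<\min\Bigl\{\alpha,\frac{\alpha\lambda_\nu}{\alpha+L}\Bigr\}.
\]
\end{theorem}

\begin{remark}
No smallness of $L$ is required. Section~\ref{s:ex} shows that all the motions above occur, that $\lambda_\nu$ is optimal, and that exponential convergence requires some condition on the tails of $\mu_0$. We do not treat the endpoint $\lambda=\lambda_\nu$, degenerate noise, or operators defined on only part of $\PP$, such as the one given by $W(x)=|x|^3$ in \cite{BGG}.
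\end{remark}

\section{Notation and preliminaries}

\subsection{Centered measures}
We write $\N=\{0,1,\dots\}$ and $\bar\mu:=\mu*\delta_{-m_\mu}$. Expanding the square gives
\begin{equation}\label{pyth}
\W^2(\mu,\rho)=|m_\mu-m_\rho|^2+\W^2(\bar\mu,\bar\rho).
\end{equation}
The map $\mu\mapsto\Var(\mu)^{1/2}$ is $1$-Lipschitz. Let $g_s$ be the centered Gaussian measure with covariance $sI_d$, and let $\TV(\mu,\rho):=\sup_S|\mu(S)-\rho(S)|$. Differentiating the Gaussian density in $x$ and in $s$ gives
\begin{equation}\label{tv}
\TV(\mu*g_s,\rho*g_s)\le\frac{\W(\mu,\rho)}{\sqrt s},\qquad \TV(g_s,g_{s+s'})\le\frac{d\,s'}{s}.
\end{equation}

\subsection{The Hilbertian lift}
Let $H:=L^2(\Omega;\R^d)$, where $\Omega$ is an atomless standard probability space. For $X\in H$ with law $\mu$, set $\bA X:=A_\mu(X)$. By \cite[Theorems~3.12 and~7.2]{CSS}, the operator $\bA$ is maximally monotone; see also the proof of \cite[Proposition~2.5]{BDL}. By demicontinuity, $\bA$ is bounded on a neighborhood of every compact set. Together with maximality, this makes it continuous from the strong to the weak topology.

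The resolvent $\bR_h:=(I+h\bA)^{-1}$ is nonexpansive and satisfies $\|\bA\bR_hX\|\le\|\bA X\|$. We also use the following fact from \cite{CSS}:
\begin{equation}\label{pointwise}
\bR_hX=T(X)\quad\text{for a $1$-Lipschitz map $T:\R^d\to\R^d$ depending only on $h$ and the law of $X$.}
\end{equation}
To see this, let $\rho$ be the law of $\bR_hX$. Monotonicity along the couplings of $\rho$ with itself that exchange mass between two small sets shows that the support of $(\id,A_\rho)_\#\rho$ is a monotone set. Thus $(\id+hA_\rho)^{-1}$ has a $1$-Lipschitz extension $T$, by Kirszbraun's theorem. If $X'$ has the law of $X$, then $T(X')$ solves the resolvent equation for $X'$.

\subsection{Gaussian and Poincar\'e inequalities}
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For a Borel set $S$, let $S_\varepsilon$ be its open $\varepsilon$-neighborhood, and set $\mu^+(S):=\liminf_{\varepsilon\searrow0}\varepsilon^{-1}(\mu(S_\varepsilon)-\mu(S))$. If $Z$ is a standard Gaussian vector in any dimension, then
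\begin{align}
\Phi^{-1}\bigl(\mathbb P(Z\in S_\varepsilon)\bigr)&\ge\Phi^{-1}\bigl(\mathbb P(Z\in S)\bigr)+\varepsilon,\label{iso}\\
\Phi^{-1}\bigl(\mathbb P(Z\in S+v)\bigr)&\ge\Phi^{-1}\bigl(\mathbb P(Z\in S)\bigr)-|v|.\label{shift}
\end{align}
The first is the Gaussian isoperimetric inequality, and the second follows from the Neyman--Pearson lemma. If $f$ is $\Lambda$-Lipschitz, then
\begin{equation}\label{gauss}
\Var f(Z)\le\E|\nabla f(Z)|^2,\qquad \log\E\, e^{\kappa f(Z)}\le\kappa\,\E f(Z)+\tfrac12\kappa^2\Lambda^2 .
\end{equation}

The constant $\CP$ is lower semicontinuous under narrow convergence. If $\mu$ is absolutely continuous, its Poincar\'e inequality extends to bounded Lipschitz functions. In that case $\CP(T_\#\mu)\le\CP(\mu)$ for every $1$-Lipschitz map $T$, and
\begin{equation}\label{expint}
\int e^{\kappa|x|}\,d\mu<+\infty\qquad\text{for every }\kappa<2/\sqrt{\CP(\mu)}.
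\end{equation}
We refer to \cite{BGL} for these facts. For absolutely continuous $\mu$ and bounded Lipschitz $f$, we also use the coarea inequality $\int|\nabla f|\,d\mu\ge\int_\R\mu^+(\{f>s\})\,ds$ from \cite{BH}.

\subsection{Recurrent points}
A point of a semigroup is \emph{recurrent} if it belongs to its own $\omega$-limit set. The next lemma is classical; compare \cite{DS}.

\begin{lemma}\label{lem:rec}
Let $(S_t)$ be a continuous semigroup of nonexpansive maps of a metric space, with relatively compact orbits. The set of recurrent points is invariant, and $S_t$ preserves distances on it. For every $x$ there is a recurrent $y\in\omega(x)$ with $\mathrm{dist}(S_tx,S_ty)\to0$.
\end{lemma}

\begin{proof}
Invariance is clear. Choose $t_n$ such that $S_{t_n}x$ converges and $r_n:=t_{n+1}-t_n\to+\infty$. For $t\ge t_n$ we have $\mathrm{dist}(S_{r_n}S_tx,S_tx)\le\mathrm{dist}(S_{t_{n+1}}x,S_{t_n}x)$. Hence $S_{r_n}y\to y$ for every $y\in\omega(x)$. A subsequence of $S_{r_n}x$ converges to one such $y$, so the nonincreasing function $\mathrm{dist}(S_tx,S_ty)$ tends to zero.

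If $x$ and $x'$ are recurrent, apply the same argument to $(x,x')$ in the product space. The $\omega$-limit set of this pair projects onto $\omega(x)$ and onto $\omega(x')$. Thus $S_{r_n}x\to x$ and $S_{r_n}x'\to x'$ along a common sequence, and $\mathrm{dist}(S_tx,S_tx')$ is constant.
\end{proof}

\begin{lemma}\label{lem:skew}
Let a family of continuous curves $u_i:[0,+\infty)\to\R^d$ be closed under forward time shifts, and suppose that all the products $\langle u_i(t),u_j(t)\rangle$ are constant. Then $u_i(t)=e^{tJ}u_i(0)$ for a single skew-symmetric matrix $J$.
\end{lemma}

\begin{proof}
The rule $u_i(0)\mapsto u_i(t)$ defines a continuous semigroup of linear isometries of the span of the vectors $u_i(0)$. Extend its generator by zero on the orthogonal complement.
\end{proof}

\section{A splitting scheme and a Poincar\'e inequality along the flow}\label{s:tools}

The operator has too little regularity to be linearized. We therefore separate it from the noise and prove all estimates for the resulting scheme, with constants independent of the step size.

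\subsection{A splitting scheme}

\begin{lemma}\label{lem:scheme}
Let $X_0\in H$ and let $N:[0,+\infty)\to H$ be continuous with $N_0=0$. There is a unique continuous curve in $H$ satisfying
\begin{equation}\label{sde}
X_t=X_0-\int_0^t\bA X_s\,ds+N_t\qquad\text{for every }t\ge0 .
\end{equation}
As $h\to0$, it is the limit, uniformly on bounded intervals, of the iterates
\begin{equation}\label{scheme}
X^h_0:=X_0,\qquad X^h_{t+h}:=\bR_hX^h_t+N_{t+h}-N_t\qquad(t\in h\N).
\end{equation}
\end{lemma}

\begin{proof}
Let $U^h$ be the piecewise affine interpolant of $X^h_t-N_t$. Its derivative on $(t,t+h)$ is $-\bA\bR_hX^h_t$. Work on $[0,T]$. As long as $\|\bA X^h_t\|\le M$, we have
\[
\|U^h_s+N_s-\bR_hX^h_t\|\le e_h\qquad\text{for }s\in[t,t+h],
\]
where $e_h\to0$ is the sum of $Mh$ and the modulus of continuity of $N$ at $h$. For two step sizes, monotonicity then gives
\begin{equation}\label{cauchy}
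\frac{d}{ds}\|U^h_s-U^{h'}_s\|^2\le4M(e_h+e_{h'}).
\end{equation}
For small $T$, the bound $\|X^h_t-X_0\|\le Mt+\|N_t\|$ keeps the iterates in a ball on which $\bA$ is bounded. They converge by \eqref{cauchy}, and the limit solves \eqref{sde} by the weak continuity of $\bA$.

Now let $X$ be any solution on any interval $[0,T]$, and let $M$ bound $\bA$ near its trajectory. Estimate \eqref{cauchy} holds with $X-N$ in place of $U^{h'}$ and with $e_{h'}=0$. By induction on $t$, for small $h$ the iterates stay near the trajectory and converge to $X$. This also proves uniqueness.

To continue the solution, set $Y_t:=X_0+N_t$ and choose $r,M>0$ such that $\|\bA\|\le M$ within distance $r$ of $\{Y_t:t\le T\}$. Monotonicity between $X_t$ and the points at distance $r$ from $Y_t$ gives
\[
\frac12\frac{d}{dt}\|X_t-Y_t\|^2+r\|\bA X_t\|\le M\bigl(\|X_t-Y_t\|+r\bigr).
\]
By Gronwall's lemma, $\|\bA X_t\|$ is integrable up to any finite maximal time. Hence $X_t$ has a limit at that time and can be continued.
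\end{proof}

\subsection{A Poincar\'e inequality for noisy nonexpansive iterations}
An \emph{$h$-chain} is a sequence of square integrable random vectors satisfying
\[
X_{t+h}=T_t(X_t)+\sqrt h\,Z_t\qquad(t\in h\N).
\]
Here the deterministic maps $T_t:\R^d\to\R^d$ are $1$-Lipschitz, and the $Z_t$ are standard Gaussian vectors, independent of each other and of $X_0$. In this subsection $\mu_t$ denotes the law of $X_t$, and all times of the chain belong to $h\N$. Subtracting the expectations from an $h$-chain gives another one, which we call \emph{centered}.

Fix a block of times $[r,r+\tau]$ with $\tau>0$. We can write $X_{r+\tau}=\Psi(X_r,Z)$, where $Z$ collects the Gaussian vectors of the block. By the Cauchy--Schwarz inequality,
\begin{equation}\label{lip}
|\Psi(x,z)-\Psi(x',z')|\le|x-x'|+\sqrt\tau\,|z-z'| .
\end{equation}
Let $Q_x$ be the law of $\Psi(x,Z)$. It has a positive density. Applying \eqref{lip} and \eqref{gauss} to the block $[0,t]$ gives, with $C$ universal,
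\begin{equation}\label{subg}
\|X_t\|_\psi\le C\bigl(\|X_0\|_\psi+\E|X_t|+\sqrt t\bigr).
\end{equation}

The next lemma is a discrete form of the local isoperimetric inequalities of Bakry and Ledoux \cite{BL}. A similar use of \eqref{shift} appears in differential privacy \cite{BSA}.

\begin{lemma}\label{lem:kernel}
Let $0<\mu_{r+\tau}(S)<1$. The function $y(x):=\Phi^{-1}(Q_x(S))$ is $\tau^{-1/2}$-Lipschitz, and
\begin{equation}\label{reduction}
\mu_{r+\tau}(S)=\E\,\Phi(y(X_r)),\qquad \mu_{r+\tau}^+(S)\ge\tau^{-1/2}\,\E\,\varphi(y(X_r)).
\end{equation}
\end{lemma}

\begin{proof}
For a block of one step, the Lipschitz bound follows from \eqref{shift}. We add steps at the beginning of the block. Composition with a $1$-Lipschitz map preserves the bound, so it suffices to treat the noise. Let $w$ be $s^{-1/2}$-Lipschitz. Then $\E\,\Phi(w(x+\sqrt hZ_0))$ is the standard Gaussian measure of
\[
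D_x:=\{(z,\zeta)\in\R^d\times\R:\ w(x+\sqrt hz)+\zeta\ge0\}.
\]
For $e\in\R^d$, put $v:=(s+h)^{-1}(-\sqrt h\,e,\sqrt s\,|e|)$. Then $D_x+v\subseteq D_{x+e}$ and $|v|=|e|/\sqrt{s+h}$. Inequality \eqref{shift} completes the induction.

By \eqref{lip} and \eqref{iso}, we have $Q_x(S_\varepsilon)\ge\Phi(y(x)+\varepsilon/\sqrt\tau)$. Integrating in $x$ and using Fatou's lemma gives \eqref{reduction}.
\end{proof}

We record two consequences. The lemma gives $\TV(Q_x,Q_{x'})\le|x-x'|/\sqrt\tau$. The measure $(Q_x-\mu_{r+\tau})_+$ is therefore dominated by $Q_x$ and has mass at most $\E|x-X_r|/\sqrt\tau$. For $f\ge0$ and $p>1$, H\"older's inequality yields
\begin{equation}\label{holder}
\int f\,dQ_x\le\int f\,d\mu_{r+\tau}+\Bigl(\frac{\E|x-X_r|}{\sqrt\tau}\Bigr)^{1-1/p}\|f\|_{L^p(Q_x)} .
\end{equation}
Next, let $f$ be bounded and Lipschitz, and put $u(x):=\int f\,dQ_x$. The total variation bound, \eqref{lip} and \eqref{gauss} give
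\begin{equation}\label{localP}
\mathrm{Lip}(u)\le\frac{2\|f\|_\infty}{\sqrt\tau},\qquad
|\nabla u(x)|^2\le\int|\nabla f|^2dQ_x\ \text{ a.e.},\qquad
\Var_{\mu_{r+\tau}}f\le\tau\int|\nabla f|^2d\mu_{r+\tau}+\Var_{\mu_r}u .
\end{equation}

The following lemma turns exponential moments into isoperimetry for small sets, with no loss in the exponent. The length of the block is chosen according to the measure of the set.

\begin{lemma}\label{lem:small}
Let $0<\kappa<\kappa'$ and $R,M>0$. There are $v_0\in(0,1)$ and $t_0>0$, depending only on these four numbers, with the following property. If $h\le1$, $t\ge t_0$, $\|X_0\|_\psi\le R$ and $\E e^{\kappa'|X_r|}\le M$ for all $r\le t$, then
\[
\mu_t^+(S)\ge\kappa\,\mu_t(S)\qquad\text{whenever }\mu_t(S)\le v_0 .
\]
\end{lemma}

\begin{proof}
Choose $\kappa_1,\eta>0$ with $\kappa<(1-\eta)\kappa_1$ and $(1+\eta)\kappa_1<\kappa'$. Write $v:=\mu_t(S)=\Phi(-q)$, assuming $v>0$. Below, $o(\cdot)$ refers to $\min\{q,t\}\to+\infty$, uniformly over chains and sets. In particular, $v=e^{-q^2/2+o(q^2)}$.

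Let $\tau$ be the largest element of $h\N$ not exceeding $\min\{t,q^2/\kappa_1^2\}$. Apply Lemma~\ref{lem:kernel} to the block $[t-\tau,t]$, and set $Y:=y(X_{t-\tau})$ and $\xi:=|X_{t-\tau}|/\sqrt\tau$. Then $|Y-y(0)|\le\xi$. We claim that
\begin{equation}\label{xi}
\E\, e^{(1+\eta)q\xi}\le e^{o(q^2)} .
\end{equation}
If $\tau<t$, then $q/\sqrt\tau=\kappa_1+o(1)$, and the expectation is at most $M$. If $\tau=t$, then $X_{t-\tau}=X_0$, and the expectation is at most $2\exp((1+\eta)^2R^2q^2/(4t))$. This proves the claim.

By \eqref{xi} and Markov's inequality, the median of $\xi$ is $o(q)$. Hence $\Phi(-q)=\E\,\Phi(Y)\ge\frac12\Phi(y(0)-o(q))$, and so $y(0)\le-q+o(q)$. On the event $G:=\{Y>-(1-\eta)q\}$ we therefore have $\xi\ge\eta q-o(q)$. Using $\Phi(s)\le e^{qs+q^2/2}$ and \eqref{xi}, we obtain
\[
\E[\Phi(Y)\mathbf 1_G]\le e^{-q^2/2+o(q^2)}\,\E[e^{q\xi}\mathbf 1_G]\le e^{-q^2/2-\eta^2q^2+o(q^2)}=o(v).
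\]
Finally, $\varphi(s)\ge-s\Phi(s)$ for every $s$. Thus \eqref{reduction} gives
\[
\mu_t^+(S)\ge\frac{(1-\eta)q}{\sqrt\tau}\,\E[\Phi(Y)\mathbf 1_{G^c}]\ge(1-\eta)\kappa_1(1-o(1))\,v .\qedhere
\]
\end{proof}

The next lemma combines an estimate on small sets with an estimate on bounded functions.

\begin{lemma}\label{lem:glue}
Let $\mu$ be absolutely continuous, $v_0\in(0,1)$ and $\varepsilon\in(0,1/4)$. Suppose that $\mu^+(S)\ge\kappa\mu(S)$ whenever $\mu(S)\le v_0$. Suppose also that
\[
\Var_\mu f\le C\int|\nabla f|^2d\mu+\delta\|f\|_\infty^2
\]
for all bounded Lipschitz $f$, where $\delta\le\varepsilon v_0e^{-2/\varepsilon}$. Then $\CP(\mu)\le\max\{C,4/\kappa^2\}/(1-4\varepsilon)$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and Lipschitz, with mean $0$ and variance $1$. Let $f_b$ be its truncation at the levels $\pm b$, and set $w_b:=(|f|-b)_+$. Since $\int_0^\infty\int w_b\,d\mu\,db=\frac12$, there is $b\in[v_0^{-1/2},v_0^{-1/2}e^{1/\varepsilon}]$ with $b\int w_b\,d\mu\le\varepsilon$.

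For this $b$ we have $\mu(w_b>0)\le v_0$. The coarea inequality for $w_b^2$ and the Cauchy--Schwarz inequality give $\int w_b^2\,d\mu\le4\kappa^{-2}\int|\nabla w_b|^2d\mu$. Moreover, $|\int f_b\,d\mu|\le\varepsilon$ and
\[
f^2=f_b^2+w_b^2+2bw_b,\qquad |\nabla f|^2=|\nabla f_b|^2+|\nabla w_b|^2\quad\text{a.e.}
\]
As $\delta b^2\le\varepsilon$, we conclude that
\[
1\le\Var_\mu f_b+\int w_b^2\,d\mu+3\varepsilon\le\max\{C,4/\kappa^2\}\int|\nabla f|^2d\mu+4\varepsilon .\qedhere
\]
\end{proof}

We can now prove the central estimate of the paper.

\begin{proposition}\label{prop:P}
The following statements hold for centered $h$-chains with $\|X_0\|_\psi\le R$.
\begin{itemize}
\item[(a)] There is a universal constant $C_0$ such that $\CP(\mu_t)\le C_0R^2$ whenever $h\le R^2$, $t\ge C_0R^2$ and $\Var(\mu_r)\le R^2$ for all $r\le t$.
\item[(b)] Let $\nu\in\PP$ be centered and absolutely continuous, with $\CP(\nu)<+\infty$. Let $M>0$, let $C>\CP(\nu)$, and let $\beta:[0,+\infty)\to(0,+\infty)$ be nonincreasing with limit zero. There is $t_*$, depending only on $\nu,R,M,C,\beta$, such that $\CP(\mu_t)\le C$ whenever $t\ge t_*$, $h\le\beta(t)$ and
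\[
\W(\mu_r,\nu)\le\beta(r)\quad\text{for }r\le t,\qquad \|T_r(X_r)-X_r\|_{L^2}\le Mh\quad\text{for }t-4\le r\le t .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The proof has five steps.

\step{1}{A criterion for exponential moments.}
Suppose that there are $\kappa'>0$, $b>1$, $\tau>0$ and $r_1\ge0$ such that every block $[r,r+\tau]\subseteq[r_1,t]$ satisfies
\begin{equation}\label{lyap}
\int e^{\kappa'|y|}\,dQ_x(y)\le e^{\kappa'(b-1)}\qquad\text{for }|x|\le b .
\end{equation}
By \eqref{lip}, the logarithm of the left-hand side is $\kappa'$-Lipschitz in $x$. The left-hand side is thus at most $e^{-\kappa'}e^{\kappa'\max\{b,|x|\}}$ for every $x$, and
\[
\E e^{\kappa'|X_{r+\tau}|}\le e^{-\kappa'}\bigl(e^{\kappa'b}+\E e^{\kappa'|X_r|}\bigr).
\]
Suppose also that the variances are at most $R^2$. Then \eqref{subg} controls the times $r\le r_1+\tau$. Hence $\sup_{r\le t}\E e^{\kappa'|X_r|}$ is bounded in terms of $\kappa',b,r_1,R$ and an upper bound for $\tau$.

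\step{2}{Proof of \textup{(a)}.}
By scaling, assume $R=1$. Take $b=4$, $\tau\in[180^2,180^2+1]$ and $\kappa':=2/(180^2+1)$. For $|x|\le4$, estimate \eqref{lip} gives $\|\Psi(x,Z)\|_{L^2}\le6$. Then \eqref{holder} with $p=2$ gives
\[
\E|\Psi(x,Z)|\le1+6\bigl(5/\sqrt\tau\bigr)^{1/2}\le2 .
\]
By \eqref{gauss}, condition \eqref{lyap} holds with $r_1=0$. Lemma~\ref{lem:small} therefore applies with $\kappa=\kappa'/2$ and with universal $v_0,t_0$. For any block $[t-\tau',t]$, the estimates \eqref{localP} give
\[
\Var_{\mu_t}f\le\tau'\int|\nabla f|^2d\mu_t+\frac4{\tau'}\|f\|_\infty^2 .
\]
Choose $\tau'$ within distance $1$ of a large universal number, and apply Lemma~\ref{lem:glue} with $\varepsilon=1/8$.

\step{3}{The sharp exponential moments in \textup{(b)}.}
We may assume $h\le1$ and, after enlarging $R$, that all variances up to time $t$ are at most $R^2$. Fix $0<\kappa<\kappa'<\kappa''<2/\sqrt{\CP(\nu)}$. By \eqref{expint}, the number $M_0:=1+\int e^{\kappa''|y|}d\nu$ is finite. We make the following choices in order.
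\begin{itemize}
\item Choose $b$ with $e^{\kappa'(b-1)}\ge M_0+2$.
\item Choose $\tau_0$ with $((b+R)/\sqrt{\tau_0})^{1-\kappa'/\kappa''}M_0e^{\kappa'(b+R)}\le1$, and take $\tau\in[\tau_0,\tau_0+1]$.
\item Choose $n$ such that $\int_{|y|>n}e^{\kappa'|y|}dQ_x\le1$ for $|x|\le b$. This can be done uniformly over blocks by \eqref{gauss}, since $\E|\Psi(x,Z)|\le b+2R$.
\item With $\chi(y):=\min\{|y|,n\}$, choose $r_1$ such that $\int e^{\kappa''\chi}d\mu_r\le M_0$ for $r_1\le r\le t$. This uses only the Lipschitz constant of $e^{\kappa''\chi}$ and the function $\beta$.
\end{itemize}
We have $\chi(X_{r+\tau})\ge\chi(\Psi(x,Z))-|x-X_r|$, and $Z$ is independent of $X_r$. For $r\ge r_1$ and $|x|\le b$, Jensen's inequality gives $\int e^{\kappa''\chi}dQ_x\le M_0e^{\kappa''(b+R)}$. Now \eqref{holder} with $p=\kappa''/\kappa'$ yields $\int e^{\kappa'\chi}dQ_x\le M_0+1$, and \eqref{lyap} follows.

By Step 1 and Lemma~\ref{lem:small}, there are $v_0,t_0$, independent of the chain, such that
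\begin{equation}\label{tail}
\mu_t^+(S)\ge\kappa\,\mu_t(S)\qquad\text{if }t\ge t_0\text{ and }\mu_t(S)\le v_0 .
\end{equation}

\step{4}{Convergence in total variation.}
Let $t\ge4$ and $r\in[t-1,t]$. Let $\rho$ be the law of $T_{r-h}(X_{r-h})$, so that $\mu_r=\rho*g_h$. Given $s\in[h,1]$, choose $\ell\in h\N\cap[s^{3/4},2s^{3/4}]$. Summing the displacements produced by the last $\ell/h+1$ maps gives $\W(\rho,\mu_{r-h-\ell}*g_\ell)\le2M\ell$. By \eqref{tv},
\[
\TV(\rho*g_s,\rho*g_{2s})\le\frac{4M\ell}{\sqrt s}+\frac{d\,s}{\ell}\le(8M+d)\,s^{1/4}.
\]
We sum this over dyadic multiples of $h$. For $s=2^jh\le1$, we obtain
\[
\TV(\mu_r,\nu)\le6(8M+d)\,s^{1/4}+\frac{\beta(r)+\sqrt{d\,h}}{\sqrt s}+\TV(\nu*g_s,\nu).
\]
The last term vanishes as $s\to0$, because $\nu$ has a density. Taking $s$ comparable to a small fixed number shows that $\TV(\mu_r,\nu)\to0$ as $t\to+\infty$, uniformly over the chains in (b).

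\step{5}{Conclusion of \textup{(b)}.}
Fix $\varepsilon\in(0,1/4)$. For large $t$ there is a block $[r,t]$ with length in $[\varepsilon,2\varepsilon]$. Put $D:=\TV(\mu_r,\nu)$, and let $f,u$ be as in \eqref{localP}. Then
\[
\Var_{\mu_r}u\le\Var_\nu u+4D\|f\|_\infty^2,\qquad
\int|\nabla u|^2d\nu\le\int|\nabla f|^2d\mu_t+\frac{4D}{\varepsilon}\|f\|_\infty^2 .
\]
The Poincar\'e inequality for $\nu$ and \eqref{localP} give
\[
\Var_{\mu_t}f\le\bigl(\CP(\nu)+2\varepsilon\bigr)\int|\nabla f|^2d\mu_t+4D\Bigl(1+\frac{\CP(\nu)}\varepsilon\Bigr)\|f\|_\infty^2 .
\]
By Step 4, \eqref{tail} and Lemma~\ref{lem:glue}, for large $t$ we have
\[
\CP(\mu_t)\le\frac{\max\{\CP(\nu)+2\varepsilon,\,4/\kappa^2\}}{1-4\varepsilon}.
\]
This is at most $C$ if $\varepsilon$ is small and $\kappa$ is close to $2/\sqrt{\CP(\nu)}$.
\end{proof}

\subsection{Contraction of curves}
If $X$ has law $\mu$ and $\bR_hX$ has law $\rho$, set $\mu_+:=\rho*g_h$. This is one step of \eqref{scheme} when $N$ is a standard Brownian motion independent of $X_0$. For a Lipschitz curve $(\mu^\theta)_{\theta\in[0,1]}$ in $\PP$, define
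\[
p:=\int_0^1\Bigl|\frac{d}{d\theta}m_{\mu^\theta}\Bigr|^2d\theta,\qquad q:=\int_0^1|\bar\mu'|^2(\theta)\,d\theta,
\]
where $|\bar\mu'|$ is the metric speed of the centered curve. By \eqref{pyth}, the sum $p+q$ is the energy of the curve. Let $p_+,q_+$ be the same quantities for $(\mu^\theta_+)$.

\begin{lemma}\label{lem:curve}
Suppose that \eqref{stiff} holds between any two of the measures $\rho^\theta$, with $\alpha,L\ge0$ and $2hL<1$. This is always true for $\alpha=L=0$. Suppose also that each $\mu^\theta$ is absolutely continuous with $\CP(\mu^\theta)\le C$. Then
\begin{equation}\label{energy}
(1+2h\alpha)\,p_++(1-2hL)\Bigl(1+\frac hC\Bigr)q_+\le p+q .
\end{equation}
Without the second assumption, the inequality holds with $C=+\infty$.
\end{lemma}

\begin{proof}
Let $X,X'$ be optimally coupled with laws $\mu,\mu'$ on the curve, and put $D:=\bR_hX-\bR_hX'$. The resolvent equation gives
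\[
\|X-X'\|^2\ge\|D\|^2+2h\langle\bA\bR_hX-\bA\bR_hX',D\rangle .
\]
By \eqref{stiff}, it follows that
\begin{equation}\label{twopoint}
(1+2h\alpha)|m_\rho-m_{\rho'}|^2+(1-2hL)\,\W^2(\bar\rho,\bar\rho')\le\W^2(\mu,\mu').
\end{equation}
This passes to metric speeds. Convolution with $g_h$ preserves barycenters, so it remains to show that it divides the squared speed of $(\bar\rho^\theta)$ by at least $1+h/C$.

We use the maximal correlation bound of Klartag and Ordentlich \cite[Theorem~1.1]{KO}, and include a short proof. Let $Y$ have law $\bar\rho^\theta$, and let $Y':=Y+\sqrt hZ$ with $Z$ an independent standard Gaussian vector. By \eqref{pointwise}, $\CP(\bar\rho^\theta)\le C$. For bounded Borel $f$, the function $u(y):=\E f(y+\sqrt hZ)$ satisfies $\Var f(y+\sqrt hZ)\ge h|\nabla u(y)|^2$, by Bessel's inequality. Therefore
\[
\Var f(Y')\ge\Var u(Y)+h\,\E|\nabla u(Y)|^2\ge(1+h/C)\Var u(Y).
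\]
Passing to the adjoint conditional expectation, we get
\begin{equation}\label{maxcor}
\bigl\|\E[v(Y)\mid Y']\bigr\|_{L^2}^2\le\frac{\|v(Y)\|_{L^2}^2}{1+h/C}\qquad\text{whenever }\E v(Y)=0 .
\end{equation}

By \cite[Theorem~8.3.1]{AGS}, the curve $(\bar\rho^\theta)$ solves a continuity equation with a velocity $v_\theta$ whose $L^2$ norm is the metric speed. This velocity has mean zero because the curve is centered. The convolved curve solves the continuity equation with velocity $\E[v_\theta(Y)\mid Y'=\cdot\,]$. By the same theorem, the norm of this velocity bounds the metric speed of the convolved curve, and \eqref{maxcor} concludes the proof.
\end{proof}

\section{Proofs of Section~\ref{s:main}}\label{s:proofs}

\subsection{Proof of Lemma~\ref{lem:wp}}
Let $X_0$ have law $\mu_0$, and let $B$ be an independent Brownian motion. Apply Lemma~\ref{lem:scheme} with $N=\sqrt{2\sigma}B$. The iterates are adapted by \eqref{pointwise}, and so is their limit. By It\^o's formula, the laws of $X_t$ solve \eqref{flow}.

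Conversely, let $(\mu_t)$ be a solution. Its drift is locally bounded in $L^2(\mu_t)^d$ and has a jointly Borel representative \cite[Lemma~4.1]{BDL}. The superposition principle \cite[Theorem~2.5]{Tr} states that a solution of a Fokker--Planck equation with integrable coefficients consists of the marginals of a solution of the associated martingale problem. Thus $\mu_t$ is the law of a solution of \eqref{sde} with $N=\sqrt{2\sigma}B$, for some Brownian motion $B$ independent of $X_0$.

By Lemma~\ref{lem:scheme}, $\mu_t$ is the limit of the laws $\mu^h_t$ of the iterates. These depend only on $\mu_0$, which gives uniqueness and the semigroup property. Each map $\mu_0\mapsto\mu^h_t$ is nonexpansive, and hence so is $S_t$. \qed

\medskip
Since all these maps are nonexpansive, the convergence $\mu^h_t\to S_t\mu_0$ is uniform for bounded $t$ and for $\mu_0$ in a compact set. We use this repeatedly below.

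\subsection{Proof of Theorem~\ref{thm:rigid}}\label{ss:rigid}
By \cite[Lemma~2.17]{BDL}, some Dirac mass $\delta_z$ is a zero of $A$. Translating, we assume $z=0$. Let $\bS_t$ be the nonexpansive semigroup on $H$ given by \eqref{sde} with $N=0$, and write $X_t:=\bS_tX$. Then $\bS_t0=0$.

\step{1}{Compactness.}
Fix $X\in H$ and consider the set of all $T(X)$ with $T$ $1$-Lipschitz. By the Arzel\`a--Ascoli theorem and dominated convergence, its intersection with any closed ball of $H$ is compact. By \eqref{pointwise} and Lemma~\ref{lem:scheme}, we have $X_t=F_t(X)$, where $F_t$ is $1$-Lipschitz and depends only on the law of $X$.

Since $\|X_t\|\le\|X\|$, all orbits are relatively compact, and Lemma~\ref{lem:rec} applies. Let $\mathcal R\subseteq H$ be the set of recurrent points. As $0\in\mathcal R$, the semigroup preserves inner products on $\mathcal R$. Whether $X$ belongs to $\mathcal R$ depends only on its law, because the same is true of $\|X_t-X\|$.

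\step{2}{Changing the coupling.}
Let $X,Y\in\mathcal R$ have laws $\mu,\rho$. Every coupling of $\mu$ and $\rho$ is realized by two elements of $\mathcal R$, so the inner product is preserved under every coupling. Let $f,g$ be Borel functions bounded by $1$, with $\int f\,d\mu=\int g\,d\rho=0$. Using the couplings $\mu\otimes\rho$ and $(1+f(x)g(y))\,\mu\otimes\rho$, we find that
\[
\langle\E X_t,\E Y_t\rangle\qquad\text{and}\qquad\bigl\langle\E[f(X)X_t],\E[g(Y)Y_t]\bigr\rangle
\]
are independent of $t$.

The curves $t\mapsto\E X_t$ with $X\in\mathcal R$ form a family closed under time shifts. So do the curves $t\mapsto\E[f(X)X_t]$. Indeed, a shift by $s$ replaces $X$ by $X_s$ and $f(X)$ by $\E[f(X)\mid X_s]$. Lemma~\ref{lem:skew} gives skew-symmetric matrices $J,K$ such that $\E X_t=e^{tJ}\E X$ and $\E[f(X)X_t]=e^{tK}\E[f(X)X]$ for all such $X$ and $f$. Since $X_t$ is a function of $X$, it follows that
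\begin{equation}\label{rigidform}
X_t=U_tX:=e^{tJ}\E X+e^{tK}(X-\E X)\qquad\text{for every }X\in\mathcal R .
\end{equation}

\step{3}{Conclusion.}
Let $X$ have law $\mu_0$. Lemma~\ref{lem:rec} gives $Y\in\mathcal R\cap\omega(X)$ with $\|X_t-U_tY\|\to0$. By Step 1, $Y=a+P(X)$ with $a=\E Y$ and $P$ $1$-Lipschitz. This is the assertion. \qed

\subsection{Proof of Corollary~\ref{cor:two}}
We keep the preceding notation. The first statement implies the second. It holds as soon as every $X\in\mathcal R$ is stationary, since then $\bA X=0$. If $d=1$, this is the case because $J=K=0$.

Assume the second statement. The map $U_t$ in \eqref{rigidform} is a linear isometry of $H$. The nonexpansive map $U_t^{-1}\bS_t$ has a closed convex set of fixed points. Hence $\bS_t=U_t$ on the closed convex hull of $\mathcal R$.

Let $X\in\mathcal R$ and let $G$ be an event of probability $1/2$. Take copies of $X$ that are conditionally independent given $\mathbf 1_G$, each with the conditional law of $X$. They belong to $\mathcal R$. Their averages converge to a random vector with the two equally likely values $\E X\pm u$, where $u:=2\E[(X-\E X)\mathbf 1_G]$.

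The solution starting from this law has atoms $e^{tJ}\E X\pm e^{tK}u$. It converges only if $J\E X=0$ and $Ku=0$. Since $G$ is arbitrary, $K(X-\E X)=0$ almost surely. Thus $X$ is stationary. \qed

\subsection{Proof of Theorem~\ref{thm:shape}}
In the rest of Section~\ref{s:proofs} we rescale time so that $\sigma=1/2$. The scheme \eqref{scheme} with $N=B$ is then an $h$-chain, and $\lambda_\nu=1/(2\CP(\nu))$. We always apply Proposition~\ref{prop:P} after centering. A stationary measure with square integrable drift has a density \cite{BR}, so $\nu$ is absolutely continuous.

\step{1}{Shapes merge.}
Let $\mu^0,\mu^1$ be compactly supported, and join them by a geodesic $(\mu^\theta)$. Since $\W(S_t\mu^\theta,\nu)\le\W(\mu^\theta,\nu)$, the variances of $S_t\mu^\theta$ are bounded uniformly in $t$ and $\theta$. Hence there is $R$ such that, for every $T$ and all small $h$, the schemes starting from the measures $\mu^\theta$ satisfy the bounds of Proposition~\ref{prop:P}(a) on $[0,T]$.

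Let $p_t,q_t$ be the energies of the curve evolved by the scheme, and put $C:=C_0R^2$. By Lemma~\ref{lem:curve}, the sum $p_t+q_t$ is nonincreasing, and
\[
p_{t+h}+q_{t+h}+\frac hC\,q_{t+h}\le p_t+q_t\qquad\text{for }C\le t\le T .
\]
The quantity $q_t$ bounds the squared distance between the centered endpoints. We sum over $t$, let $h\to0$, and then let $T\to+\infty$. This gives
\[
\int_C^{+\infty}\W^2\bigl(\overline{S_t\mu^0},\overline{S_t\mu^1}\bigr)\,dt\le C\,\W^2(\mu^0,\mu^1).
\]
Orbits of a nonexpansive semigroup are uniformly continuous, so the integrand tends to zero. By density and nonexpansiveness, it tends to zero for all $\mu^0,\mu^1\in\PP$. Taking $\mu^1=\nu$, we obtain $\bar\mu_t\to\bar\nu$ for every solution.

\step{2}{The Poincar\'e constant.}
Start from $\mu_0=\delta_{m_\nu}$. Then $\Var(\mu_t)\le4\Var(\nu)$, so Proposition~\ref{prop:P}(a) applies to the scheme with $R^2=5\Var(\nu)$. Let $h\to0$ and then $t\to+\infty$. Lower semicontinuity gives $\CP(\nu)\le5C_0\Var(\nu)$.

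\step{3}{The limiting motion.}
Barycenters are bounded along solutions. By Step 1, orbits are therefore relatively compact, and every recurrent measure is a translate of $\nu$. Consider the curves $t\mapsto m_{S_t\mu}-m_\nu$ with $\mu$ recurrent. By Lemma~\ref{lem:rec}, they have constant norms and constant mutual distances. By Lemma~\ref{lem:skew}, they have the form $e^{tJ}a$. Every solution is asymptotic to a recurrent one, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:stiff}}
We prove this theorem before Theorem~\ref{thm:rate}, which relies on it.

\step{1}{Convergence.}
Let $\mu_0\in\mathcal U$. Inequality \eqref{twopoint} remains true after $\rho$ and $\rho'$ are convolved with $g_h$. We sum it along the schemes starting from $\mu_0$ and $\nu$, and let $h\to0$. This gives
\[
2\int_0^t\bigl(\alpha|m_{\mu_s}-m_\nu|^2-L\,\W^2(\bar\mu_s,\bar\nu)\bigr)\,ds\le\W^2(\mu_0,\nu).
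\]
By Theorem~\ref{thm:shape}, the integrand tends to $\alpha|a|^2$. Hence $a=0$ and $\mu_t\to\nu$.

For a general solution, suppose that $\W(\mu_t,\nu)$ decreases to $\ell>0$. Fix $r\in(0,\ell)$ smaller than the radius of $\mathcal U$. The point at distance $r$ from $\nu$ on a geodesic from $\nu$ to $\mu_t$ is attracted by $\nu$. Nonexpansiveness gives $\ell\le\W(\mu_t,\nu)-r$ for every $t$, which is a contradiction.

\step{2}{The rate.}
Let $\mu_0$ be sub-Gaussian. By \eqref{subg} and Fatou's lemma, so is every $\mu_t$. Join $\mu_0$ to $\mu_1=S_1\mu_0$ by a geodesic $(\mu^\theta)$. Its members are uniformly sub-Gaussian. By Step 1 and Dini's theorem,
\[
\beta(t):=\sup_\theta\W(S_t\mu^\theta,\nu)+\frac1{1+t}
\]
decreases to zero.

For every $T$ and all small $h$, the schemes starting from the measures $\mu^\theta$ stay within distance $\beta(t)$ of $\nu$ for $t\le T$. At late times they lie, together with their images under the resolvent, in a small ball inside $\mathcal U$ on which $\bA$ is bounded. In particular, the displacement bound of Proposition~\ref{prop:P}(b) holds. Given $C>\CP(\nu)$, the Poincar\'e constants of the schemes are therefore at most $C$ on $[t_*,T]$, with $t_*$ independent of $T$ and $h$.

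Set $\vartheta:=\min\{1,\lambda_\nu/(\alpha+L)\}$. Since $\bA$ is monotone, \eqref{stiff} also holds with $(\vartheta\alpha,\vartheta L)$ in place of $(\alpha,L)$. Let $0<\lambda<\vartheta\alpha$, which is the asserted range. We have $\lambda_\nu-\vartheta L\ge\vartheta\alpha$, so we can choose $C$ with $1/(2C)-\vartheta L>\lambda$. For small $h$, inequality \eqref{energy} gives
\[
p_{t+h}+q_{t+h}\le e^{-2\lambda h}(p_t+q_t)\qquad\text{for }t_*\le t\le T .
\]
Letting $h\to0$, we get $\W(\mu_t,\mu_{t+1})\le e^{-\lambda(t-t_*)}\W(\mu_0,\mu_1)$ for all $t\ge t_*$. Summing over $t,t+1,\dots$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}
Assume $m_\nu=0$. We add a force that restores the barycenter, cancel it by an external forcing, and interpolate in the strength of that forcing.

\step{1}{An auxiliary family.}
The operator $A'_\mu:=A_\mu+\lambda_\nu m_\mu$ is monotone and demicontinuous, and $\nu$ is stationary for it. It satisfies \eqref{stiff} on all of $\PP$ with $\alpha=\lambda_\nu$ and $L=0$. Set $f(t):=\lambda_\nu m_{\mu_t}$, so that $f(t)\to0$.

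Let $t_1$ be an integer to be chosen, and let $1/h$ be an integer. For $\theta\in[0,1]$, let $\mu^{h,\theta}_t$ be the laws produced by the scheme \eqref{scheme} for $A'$, starting from $\mu_0$, with
\[
N^\theta_t:=B_t+\int_0^t\bigl(\mathbf 1_{\{s\le t_1\}}+\theta\,\mathbf 1_{\{s>t_1\}}\bigr)f(s)\,ds .
\]
Each of these schemes is an $h$-chain. By Lemma~\ref{lem:scheme}, $\mu^{h,1}_t\to\mu_t$ and $\mu^{h,0}_t\to\rho_t$ as $h\to0$. Here $\rho_t=\mu_t$ for $t\le t_1$, and $\rho_t$ follows the flow of $A'$ afterwards. Nonexpansiveness and Theorem~\ref{thm:stiff} give
\begin{equation}\label{rho}
\W(\rho_t,\nu)\le\W(\mu_0,\nu),\qquad \W(\rho_t,\nu)=O(e^{-\lambda t})\quad\text{for every }\lambda<\lambda_\nu .
\end{equation}

Let $\ell_t$ be the square root of the energy of $\theta\mapsto\mu^{h,\theta}_t$. It bounds the diameter of this curve, and it vanishes for $t\le t_1$. Translating the point with parameter $\theta$ by $\theta b$ increases $\ell_t$ by at most $|b|$. Fix $C$ and $0<c<\min\{\lambda_\nu,1/(2C)\}$. For small $h$ and $t\ge t_1$, Lemma~\ref{lem:curve} yields
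\begin{equation}\label{ell}
\sup_\theta\CP(\mu^{h,\theta}_t)\le C\quad\Longrightarrow\quad \ell_{t+h}\le e^{-ch}\ell_t+\int_t^{t+h}|f(s)|\,ds .
\end{equation}

\step{2}{The family converges to $\nu$.}
Take $R\ge\Var(\nu)^{1/2}+\W(\mu_0,\nu)+2$ with $R\ge\|X_0-\E X_0\|_\psi$, where $X_0$ has law $\mu_0$. Put $C:=C_0R^2$ and fix $c$ as above. These numbers do not depend on $t_1$. Choose $t_1\ge C$ such that $|f(t)|\le ce^{-c}$ for $t\ge t_1$.

Given $T$, take $h$ so small that $\W(\mu^{h,0}_t,\rho_t)\le1/(1+T)$ on $[0,T]$. We claim that
\begin{equation}\label{boot}
\ell_t\le e^{c}\int_{t_1}^te^{-c(t-s)}|f(s)|\,ds\le1\qquad\text{for }t_1\le t\le T .
\end{equation}
Suppose that this holds up to time $t$. By \eqref{rho}, all the variances up to that time are at most $R^2$. Proposition~\ref{prop:P}(a) and \eqref{ell} then give \eqref{boot} at time $t+h$. The claim follows by induction.

By \eqref{rho} and \eqref{boot}, there is a nonincreasing function $\beta>0$ with limit zero, independent of $T$ and $h$, such that $\W(\mu^{h,\theta}_t,\nu)\le\beta(t)$ for all $\theta$ and all $t\le T$.

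\step{3}{The sharp rate.}
Given $\lambda\in(0,\lambda_\nu)$, choose a new constant $C>\CP(\nu)$ with $1/(2C)>\lambda$. The operator $A'$ is bounded near $\nu$, and centering removes the forcing. Proposition~\ref{prop:P}(b) therefore gives an integer $t_*\ge t_1$, independent of $T$, such that $\CP(\mu^{h,\theta}_t)\le C$ on $[t_*,T]$ for all small $h$.

We use \eqref{ell} with $c=\lambda$, recall that $\ell_{t_*}\le1$, and let $h\to0$. Since $T$ is arbitrary,
\[
\W(\mu_t,\rho_t)\le e^{-\lambda(t-t_*)}+\int_{t_*}^te^{-\lambda(t-s)}|f(s)|\,ds\qquad\text{for every }t\ge t_* .
\]
Together with \eqref{rho}, this proves \eqref{eq:rate}.

Lower semicontinuity as $h\to0$ gives $\CP(\mu_t)\le C$ for $t\ge t_*$. Hence $\limsup\CP(\mu_t)\le\CP(\nu)$. Lower semicontinuity as $t\to+\infty$ gives $\liminf\CP(\mu_t)\ge\CP(\nu)$. \qed

\subsection{Proof of Corollary~\ref{cor:inv}}
Translates of $\nu$ are stationary by invariance. For all $X,Y\in H$ and $a\in\R^d$, monotonicity and invariance give $\langle\bA X-\bA Y,X+a-Y\rangle\ge0$. Hence $\E\bA X$ does not depend on $X$. It is zero because $\nu$ is stationary. Both the flow and the scheme thus preserve barycenters, and the first statement follows from Theorem~\ref{thm:rate}.

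For the second statement, rescale space and time so that $R=1$ and $\sigma=1/2$, and assume $m_\nu=0$. Then $\W(\mu_t,\nu)\le2$. Join $\mu_0$ to $\mu_1$ by a geodesic. By \eqref{subg}, its members have universally bounded sub-Gaussian norms. The variances of the solutions starting from them are universally bounded as well.

Along the evolved curve, $p_t=0$. Proposition~\ref{prop:P}(a) and Lemma~\ref{lem:curve} give $q_{t+h}\le q_t/(1+h/C)$ for $t\ge C$, with $C$ universal. Letting $h\to0$ yields $\W(\mu_t,\mu_{t+1})\le4e^{-(t-C)/(2C)}$, and summation concludes the proof. \qed

\section{Examples}\label{s:ex}

\subsection{Examples showing optimality}

\begin{example}
Let $J,K$ be skew-symmetric. The operator $A_\mu(x):=-Jm_\mu-K(x-m_\mu)$ is monotone, and for $\sigma=0$ its flow is $F_t(x)=e^{tJ}m_{\mu_0}+e^{tK}(x-m_{\mu_0})$. Thus all the motions in Theorem~\ref{thm:rigid} occur.

For $\sigma>0$, let $b:\R^d\to\R^d$ be continuous and monotone with $b(0)=0$, and set $A_\mu(x):=x-m_\mu+b(m_\mu)$. Then $g_\sigma$ is stationary, and the barycenter solves $\dot m=-b(m)$. It may rotate or converge slowly. Hence neither the matrix $J$ in Theorem~\ref{thm:shape} nor the integral in \eqref{eq:rate} can be removed.
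\end{example}

\begin{example}\label{ex:sharp}
Let $\sigma d>1$ and
\[
A_\mu(x):=\frac{x-m_\mu}{\max\{1,\Var(\mu)^{1/2}\}} .
\]
The lift is the projection onto the closed convex set of centered random vectors of norm at most $1$. Thus $A$ is monotone, demicontinuous and translation invariant.

For $s_t>1$, the Gaussian measures $\mu_t=g_{s_t^2/d}$ solve \eqref{flow} when $\dot s=\sigma d/s-1$. The stationary one has $s=\sigma d$, so that $\CP(\nu)=\sigma^2d$ and $\lambda_\nu=1/(\sigma d)$. If $s_0>\sigma d$, then
\[
\W(\mu_t,\nu)=s_t-\sigma d\ge(s_0-\sigma d)\,e^{-\lambda_\nu t}.
\]
The threshold $\lambda_\nu$ in Theorem~\ref{thm:rate} and Corollary~\ref{cor:inv} is therefore optimal in every dimension.
\end{example}

\subsection{Examples of exponential convergence}

\begin{example}\label{ex:W}
Let $W\in C^1(\R^d)$ be even, convex and coercive, with gradient of at most linear growth. The operator $A_\mu=\nabla W*\mu$ is monotone, demicontinuous and translation invariant. As usual, minimizing the free energy gives a stationary solution $\nu\propto e^{-W*\nu/\sigma}$, which is log-concave and hence belongs to $\PP$. Corollary~\ref{cor:inv} gives exponential convergence for all sub-Gaussian data. The potential may be affine on open sets and may grow only linearly.

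Some condition on the tails is necessary. For $W(x)=\sqrt{1+|x|^2}$ we have $|A_\mu|\le1$. Testing with the $1$-Lipschitz function $(x_1-t)_+$ and applying Jensen's inequality to the noise, we obtain
\[
\W(\mu_t,\nu)\ge\int(x_1-2t)_+\,d\mu_0-\int(x_1-t)_+\,d\nu .
\]
The last term decays exponentially. The first term on the right decays only polynomially if $x_1$ has a polynomial tail under $\mu_0$.
\end{example}

\begin{example}
Let $A_\mu(x)=b(x)+A^1_\mu(x)$, where $A^1$ is any monotone demicontinuous operator and $b\in C^1(\R^d;\R^d)$ is monotone and $\Lambda$-Lipschitz. Suppose that $\nu$ is stationary and that the symmetric part of $\int Db\,d\nu$ is positive definite. We claim that Theorem~\ref{thm:stiff} applies.

Write $X=Y+m+\xi$ with $m\in\R^d$ and $\E\xi=0$. If the laws of $X$ and $Y$ are close to $\nu$, then $\langle\E[b(Y+m)-b(Y)],m\rangle\ge2\alpha|m|^2$ for a fixed $\alpha>0$. Since $\langle b(X)-b(Y+m),\xi\rangle\ge0$, we get
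\[
\E\langle b(X)-b(Y),X-Y\rangle\ge2\alpha|m|^2-2\Lambda|m|\,\|\xi\|\ge\alpha|m|^2-\frac{\Lambda^2}{\alpha}\|\xi\|^2 .
\]
Adding the nonnegative contribution of $A^1$ gives \eqref{stiff}.

As a first case, take $A_\mu=\nabla V+\nabla W*\mu$. Let $V\in C^2(\R^d)$ be convex and coercive with bounded Hessian, and let $W$ be as in Example~\ref{ex:W} but not necessarily coercive. The minimizer $\nu$ of the free energy has a positive density, and $V$ is not affine along any line. Hence $\int\nabla^2V\,d\nu$ is positive definite, and every sub-Gaussian solution converges exponentially.

As a second case, take the saddle operators of \cite[Section~6]{BDL}, for which $b=(\nabla U,\nabla V)$. Whenever the noisy descent--ascent flow has an equilibrium $\nu$, the strong convexity of $U$ and $V$ can be replaced by their convexity together with the positive definiteness of their Hessians averaged against $\nu$.
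\end{example}

\end{document}
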